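\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{theoremA}{Theorem A}
\newcommand{\cP}{\mathcal P}

\title{An elementary proof of the spectral inequality for $-(x^\alpha u')'$,\\
with the sharp rate as $\alpha\to2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Buffe, Phung and Slimani proved a Lebeau--Robbiano spectral inequality for the
operator $-(x^\alpha u')'$ on $(0,1)$, $0\le\alpha<2$, with constant
$C\exp(C\sqrt\Lambda/(2-\alpha)^2)$. Their proof combines Carleman estimates with
the moment method. We give a two-page proof that uses only one-variable calculus.
It applies to every observation set of positive measure, and it replaces
$(2-\alpha)^{-2}$ by $(2-\alpha)^{-1}\log\frac{4}{2-\alpha}$. We also show that
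this rate is sharp.
\end{abstract}

\section{Introduction}

All functions are real-valued, $\|\cdot\|_p$ is the norm of $L^p(0,1)$, and $|E|$ is
the Lebesgue measure of a set $E$. Let $\alpha\in[0,2)$ and put
\[
\kappa=2-\alpha\in(0,2].
\]
As in \cite{BPS}, let $\cP u=-(x^\alpha u')'$. The domain of $\cP$ consists of the
$u\in L^2(0,1)$ that are locally absolutely continuous on $(0,1]$ and satisfy
$x^{\alpha/2}u'\in L^2$, $\cP u\in L^2$, $u(1)=0$, and
\[
u(0)=0\quad\text{if }\alpha<1,\qquad\qquad
(x^\alpha u')(0)=0\quad\text{if }\alpha\ge1 .
\]
This operator is positive and self-adjoint, with compact resolvent. Let
$(\Phi_j)_{j\ge1}$ be an orthonormal basis of eigenfunctions, with eigenvalues
$\lambda_1\le\lambda_2\le\cdots$, and let
$X_\Lambda=\operatorname{span}\{\Phi_j:\lambda_j\le\Lambda\}$.

\subsection*{Previous results}

A spectral inequality bounds $\|u\|_2^2$ by a multiple of $\int_\omega u^2$ for all
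$u\in X_\Lambda$. For uniformly elliptic operators such inequalities go back to
Lebeau and Robbiano \cite{LR}, and the constant is $Ce^{C\sqrt\Lambda}$. For $\cP$,
with $\alpha\in(0,2)$ fixed and $\omega$ open, Buffe and Phung \cite{BP} obtained the
constant $Ce^{C\Lambda^\sigma}$, with $\sigma=3/4$ if $\alpha\neq1$ and any
$\sigma>3/4$ if $\alpha=1$. The best result we know of is the main theorem of Buffe,
Phung and Slimani.

\begin{theoremA}[{\cite[Theorem 1.1]{BPS}}]
Let $\omega\subset(0,1)$ be open and nonempty. There is $C>0$ such that, for all
$\alpha\in[0,2)$, all $\Lambda>0$ and all real $a_j$,
\[
\sum_{\lambda_j\le\Lambda}|a_j|^2\le
C\,e^{C\sqrt\Lambda/(2-\alpha)^2}
\int_\omega\Big|\sum_{\lambda_j\le\Lambda}a_j\Phi_j\Big|^2 .
\]
\end{theoremA}

The only earlier proof we know of is the one in \cite{BPS}. It passes to an elliptic
equation in two variables and solves a control problem for that equation by the
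moment method. This requires a uniform spectral gap, a quantitative theorem on
biorthogonal families, and a uniform lower bound for $\int_\omega\Phi_j^2$. These are
taken from Cannarsa, Martinez and Vancostenoble \cite{CMV1,CMV2}, except that for
$\alpha<1$ the last one is proved by two Carleman-type estimates. A two-dimensional
Carleman estimate with boundary terms then completes the argument.

\subsection*{What is new}

We prove a stronger statement, without any of these tools.

\begin{theorem}\label{thm:main}
Let $\omega\subset(0,1)$ be measurable with $|\omega|>0$. For all $\alpha\in[0,2)$,
$\Lambda>0$ and $u\in X_\Lambda$,
\[
\|u\|_\infty\le B^{88\sqrt\Lambda/\kappa}\int_\omega|u|,
\qquad\text{where}\quad B=\frac{128}{\kappa|\omega|^2}.
\]
\end{theorem}

Theorem A follows at once. If $u=\sum_{\lambda_j\le\Lambda}a_j\Phi_j$, then
$\sum|a_j|^2=\|u\|_2^2\le\|u\|_\infty^2$. So the Cauchy--Schwarz inequality and the
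bound $B\le e^B$ give
\begin{equation}\label{eq:L2}
\sum_{\lambda_j\le\Lambda}|a_j|^2
\le B^{176\sqrt\Lambda/\kappa}\int_\omega u^2
\le e^{C\sqrt\Lambda/\kappa^2}\int_\omega u^2,
\qquad C=\frac{176\cdot128}{|\omega|^2}.
\end{equation}

The complete proof of Theorem~\ref{thm:main} is in Section~\ref{sec:proof}. Its main
tool is Lagrange's interpolation formula. The only quantitative spectral information
it needs is $\lambda_1\ge1/4$, which we prove in one line. We have not tried to
optimize the numerical constants.

The same estimates show that the first inequality in \eqref{eq:L2} has the right
order. This is proved in Section~\ref{sec:sharp} and is not needed for Theorem~A.

\begin{theorem}\label{thm:sharp}
There is an absolute constant $c>0$ with the following property. For all
$0<a<b\le1$, $\alpha\in[0,2)$ and $\Lambda\ge3600$, some nonzero $u\in X_\Lambda$
satisfies
\[
\|u\|_2^2\ge
\Big(\frac{c}{\kappa\log(b/a)}\Big)^{\sqrt\Lambda/(6\kappa)}\int_a^b u^2 .
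\]
\end{theorem}

Thus, if $\omega$ has positive measure and stays away from $0$, the logarithm of the
best constant in the spectral inequality is comparable to
\[
\frac{\sqrt\Lambda}{2-\alpha}\,\log\frac1{2-\alpha}
\]
as $\alpha\to2$, uniformly in $\Lambda\ge3600$.

\subsection*{The idea and its sources}

In the variable $z=x^\kappa$, and after a power of $x$ is factored out, the
eigenfunctions are smooth on the closed interval $[0,1]$ and $\cP$ becomes a multiple
of $L=z\partial_z^2+(1+\nu)\partial_z$, with $\nu\ge0$. The first-derivative test at a
maximum gives $n!\,\|f^{(n)}\|_\infty\le\|L^nf\|_\infty$, uniformly in $\alpha$ and up
to the degenerate endpoint. Sums of eigenfunctions are therefore close to their
interpolation polynomials of degree $O(\sqrt\Lambda/\kappa)$, wherever the nodes are
placed. We use this twice. The first use compares the $L^\infty$ and $L^2$ norms, and
replaces all estimates on individual eigenfunctions. In the second, the nodes are
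placed in the observation set.

Some of the ingredients are known. Lemma~\ref{lem:eig} is the classical description of
the $\Phi_j$ by Bessel functions; see \cite{Gu,Mo}. Lemma~\ref{lem:int} is an $L^1$
variant of a Remez-type inequality with remainder; see Green, Le Balc'h, Martin and
Orsoni \cite[Proposition~3.4]{GLMO} and Marbach \cite[Lemma~A.1]{Ma}, who use it to
prove spectral inequalities, and also \cite{NSV}. We prove both lemmas in full. The
plan of combining derivative bounds with a Remez-type inequality is due to Kovrijkine
\cite{Ko}. Ghobber and Jaming \cite{GJ} carried it out for the Fourier--Bessel
transform on the half-line, with a change of variable analogous to ours.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Put $\beta=\max(1-\alpha,0)$ and $\nu=|1-\alpha|/\kappa$, so that $0\le\beta\le\kappa$
and $\nu\ge0$. For $f\in C^\infty[0,1]$ define
\[
(Tf)(x)=x^\beta f(x^\kappa),\qquad\qquad (Lf)(z)=zf''(z)+(1+\nu)f'(z).
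\]
The map $T$ is injective, and $\|Tf\|_2\le\|Tf\|_\infty\le\|f\|_\infty$.

\begin{lemma}\label{lem:eig}
For each $j$ there is $f_j\in C^\infty[0,1]$ such that $\Phi_j=Tf_j$ and
$Lf_j=-\lambda_j\kappa^{-2}f_j$. Moreover, $\lambda_j\ge1/4$.
\end{lemma}

\begin{proof}
Write $\Phi=\Phi_j$ and $\lambda=\lambda_j$. For every integer $k\ge0$,
\[
Lz^k=k(k+\nu)z^{k-1},\qquad
\big(x^\alpha(x^{\beta+k\kappa})'\big)'=\kappa^2k(k+\nu)\,x^{\beta+(k-1)\kappa}.
\]
Hence the entire function
\[
F(z)=\sum_{k\ge0}\frac{(-\lambda z/\kappa^2)^k}{k!\,(1+\nu)\cdots(k+\nu)}
\]
satisfies $LF=-\lambda\kappa^{-2}F$, and $\psi=TF$ is a bounded nonzero solution of
$-(x^\alpha\psi')'=\lambda\psi$ on $(0,1)$. Since $\Phi$ solves the same equation, the
Wronskian $W=\psi\,x^\alpha\Phi'-\Phi\,x^\alpha\psi'$ is constant. The functions
$x^\alpha\Phi'$ and $x^\alpha\psi'$ are bounded, because their derivatives are
integrable. Now let $x\to0$.
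\begin{itemize}
\item If $\alpha<1$, then $\psi\to0$ and $\Phi\to0$.
\item If $\alpha\ge1$, then $x^\alpha\Phi'\to0$ and
$x^\alpha\psi'=\kappa xF'(x^\kappa)=O(x)$. Also $x\Phi(x)\to0$ along some sequence,
because $\Phi\in L^2$.
\end{itemize}
In both cases $W=0$. So $\Phi$ is a multiple of $\psi$, which proves the first claim.

In particular $\Phi$ is bounded, so $x\Phi^2$ and $x^\alpha\Phi'\Phi$ vanish at both
endpoints. Integrating by parts and using $x\le x^{\alpha/2}$, we get
\[
1=\int_0^1\Phi^2=-2\int_0^1x\Phi\Phi'\le2\|x^{\alpha/2}\Phi'\|_2=2\sqrt\lambda .
\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:der}
If $f\in C^\infty[0,1]$ and $n\ge1$, then
$n!\,\|f^{(n)}\|_\infty\le\|L^nf\|_\infty$.
\end{lemma}

\begin{proof}
Let $g=f^{(n)}$, so that $(Lf)^{(n-1)}=zg'+(n+\nu)g$. Replacing $f$ by $-f$ if
necessary, choose $z_0\in[0,1]$ with $g(z_0)=\|g\|_\infty$. Then $z_0g'(z_0)\ge0$:
this product is zero if $z_0<1$, and $g'(1)\ge0$ if $z_0=1$. Evaluating at $z_0$ gives
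\[
n\,\|f^{(n)}\|_\infty\le\|(Lf)^{(n-1)}\|_\infty ,
\]
and the lemma follows by induction on $n$.
\end{proof}

\begin{lemma}\label{lem:int}
Let $E\subset[0,1]$ be measurable with $|E|>0$. If $f\in C^\infty[0,1]$ and $n\ge1$,
then
\[
\|f\|_\infty\le\Big(\frac{32}{|E|}\Big)^n\int_E|f|+\frac{\|f^{(n)}\|_\infty}{n!}.
\]
\end{lemma}

\begin{proof}
Cut $E$, from left to right, into $2n$ pieces of measure $h=|E|/(2n)$. For
$1\le i\le n$, choose a point $z_i$ in the piece numbered $2i$ such that
$|f(z_i)|\le h^{-1}\int_E|f|$. A whole piece lies between $z_i$ and $z_{i+1}$, so
$|z_i-z_k|\ge h|i-k|$. Let
\[
p(z)=\sum_{i=1}^nf(z_i)\prod_{k\ne i}\frac{z-z_k}{z_i-z_k}
\]
be the Lagrange interpolation polynomial. For each $z\in[0,1]$, the remainder formula
gives $\xi\in[0,1]$ with $f(z)-p(z)=\frac{1}{n!}f^{(n)}(\xi)\prod_i(z-z_i)$. Hence
$\|f-p\|_\infty\le\|f^{(n)}\|_\infty/n!$. Moreover,
\[
\|p\|_\infty\le\sum_{i=1}^n\frac{|f(z_i)|}{h^{n-1}(i-1)!\,(n-i)!}
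\le\frac{n\,2^{n-1}}{h^n\,n!}\int_E|f|
\le\Big(\frac{8e}{|E|}\Big)^n\int_E|f| ,
\]
because $n2^{n-1}\le4^n$ and $n!\ge(n/e)^n$. Since $8e<32$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume $X_\Lambda\ne\{0\}$. Then $\Lambda\ge1/4$ by Lemma~\ref{lem:eig}, so
$4\sqrt\Lambda/\kappa\ge2/\kappa\ge1$. The integer
$N=\lceil4\sqrt\Lambda/\kappa\rceil$ therefore satisfies
\[
2/\kappa\le N\le8\sqrt\Lambda/\kappa .
\]
Let $V=\operatorname{span}\{f_j:\lambda_j\le\Lambda\}$, so that $T$ maps $V$
bijectively onto $X_\Lambda$. Since $V$ is finite-dimensional, we can define
\[
K=\max\{\|f\|_\infty:\ f\in V,\ \|Tf\|_2=1\}<\infty .
\]

\emph{Step 1: the basic inequality.} Let $f\in V$ and $u=Tf$. By Lemma~\ref{lem:eig}
and the orthonormality of the $\Phi_j$, we have $L^nf\in V$ and
\[
\|TL^nf\|_2\le(\Lambda/\kappa^2)^n\|u\|_2\le(N/4)^{2n}\|u\|_2 .
\]
Lemma~\ref{lem:der}, the definition of $K$, and $n!\ge(n/e)^n$ now give
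\begin{equation}\label{eq:der}
\frac{\|f^{(n)}\|_\infty}{n!}\le\frac{\|L^nf\|_\infty}{(n!)^2}
\le K\Big(\frac{eN}{4n}\Big)^{2n}\|u\|_2\qquad(n\ge1).
\end{equation}
For $n\ge N$ the right side is at most $2^{-n}K\|u\|_2$, because $e^2<8$.

Let $\delta>0$, let $G\subset[\delta,1]$ have positive measure, and put
$E=\{x^\kappa:x\in G\}$. Since $\beta\le\kappa\le2$, the substitution $z=x^\kappa$
gives
\[
\int_E|f|\,dz=\kappa\int_G|u|\,x^{\kappa-\beta-1}\,dx\le\frac2\delta\int_G|u|\,dx .
\]
So Lemma~\ref{lem:int} yields
\begin{equation}\label{eq:key}
\|f\|_\infty\le\frac2\delta\Big(\frac{32}{|E|}\Big)^n\int_G|u|
\;+\;2^{-n}K\|u\|_2\qquad(n\ge N).
\end{equation}

\emph{Step 2: a bound for $K$.} In \eqref{eq:key} take $\delta=2^{-1/\kappa}$,
$G=[\delta,1]$ and $n=N$. Then $E=[\frac12,1]$ and $1/\delta\le2^N$. Choose $f$ with
$\|f\|_\infty=K$ and $\|u\|_2=1$. As $\int_G|u|\le1$, we obtain
$K\le2\cdot2^N\cdot64^N+K/2$. Hence
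\begin{equation}\label{eq:K}
K\le2^{7N+2}\le2^{9N}.
\end{equation}

\emph{Step 3: conclusion.} Let $f\in V$ be arbitrary again. In \eqref{eq:key} take
$\delta=|\omega|/2$, $G=\omega\cap[\delta,1]$ and $n=10N$. We have $|G|\ge\delta$, and
$x^{\kappa-1}\ge x\ge\delta$ on $G$. So
$|E|=\kappa\int_Gx^{\kappa-1}dx\ge\kappa\delta^2$, that is, $32/|E|\le B$. By
\eqref{eq:K}, the last term of \eqref{eq:key} is at most
$\frac12\|u\|_2\le\frac12\|f\|_\infty$, and we move it to the left side. Since
$4/\delta\le B$, we obtain
\[
\|u\|_\infty\le\|f\|_\infty\le\frac4\delta\,B^{10N}\int_\omega|u|
\le B^{11N}\int_\omega|u|\le B^{88\sqrt\Lambda/\kappa}\int_\omega|u| .
\qedhere
\]
\end{proof}

\section{Sharpness: proof of Theorem \ref{thm:sharp}}\label{sec:sharp}

Let $\Lambda\ge3600$. Put $n=\lceil\sqrt\Lambda/(12\kappa)\rceil$ and $d=n+1$. We
first show that $\dim X_\Lambda\ge d$.

Let $h=1/(\kappa d)$, and consider the disjoint intervals
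$I_k=(e^{-kh},e^{-(k-1)h})$ for $1\le k\le d$. If $t$ is the right endpoint of $I_k$,
then $t^{-\kappa}\le e$ and
\[
|I_k|=t(1-e^{-h})\ge\frac{th}{1+h}=\frac{t}{1+\kappa d}.
\]
The infimum of $\int x^\alpha(v')^2\big/\int v^2$ over nonzero $v\in C_c^\infty(I_k)$
is therefore at most
\[
\frac{\pi^2t^\alpha}{|I_k|^2}\le e\pi^2(1+\kappa d)^2
<36\Big(5+\frac{\sqrt\Lambda}{12}\Big)^2\le\Lambda .
\]
Here we used $\kappa d\le4+\sqrt\Lambda/12$ and $\sqrt\Lambda\ge60$. So there are $d$
test functions with disjoint supports whose Rayleigh quotients are less than
$\Lambda$. The min--max principle gives $\lambda_d\le\Lambda$, as claimed.

Let $V$, $N$ and $K$ be as in Section~\ref{sec:proof}. Since $\dim V>n$, there is a
nonzero $f\in V$ such that $f,f',\dots,f^{(n-1)}$ all vanish at $b^\kappa$. Let
$u=Tf$ and $\ell=\log(b/a)$. For $x\in(a,b)$ we have
\[
0\le b^\kappa-x^\kappa\le\kappa\int_a^bs^{\kappa-1}\,ds\le\kappa\ell .
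\]
Taylor's formula at $b^\kappa$, together with \eqref{eq:der}, \eqref{eq:K} and
$N\le48n$, gives
\[
|u(x)|\le|f(x^\kappa)|\le(\kappa\ell)^n\,\frac{\|f^{(n)}\|_\infty}{n!}
\le(\kappa\ell)^n\,2^{432n}(12e)^{2n}\,\|u\|_2
=\Big(\frac{\kappa\ell}{c}\Big)^n\|u\|_2 ,
\]
where $c=2^{-432}(12e)^{-2}$. If $\kappa\ell\le c$, we square this, integrate over
$(a,b)$, and use $2n\ge\sqrt\Lambda/(6\kappa)$ to obtain the theorem. If
$\kappa\ell>c$, the asserted inequality holds for every $u\in X_\Lambda$. \qed

\end{document}
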